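\documentclass[10pt,twocolumn,aps,pra,notitlepage,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\dm}{\delta\mu}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\eB}{\varepsilon_B}
\newcommand{\ms}{\langle|\Delta|^2\rangle}
\newcommand{\Onl}{\Omega_{\text{nl}}}
\newcommand{\NPP}{$\text{N}_{\text{PP}}$}
\newcommand{\LOg}{$\text{LO}_{\text{g}}$}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Discontinuous onset of Fulde-Ferrell-Larkin-Ovchinnikov superfluidity in a two-dimensional imbalanced atomic Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the upper boundary of the Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) phase of a spin-imbalanced two-dimensional Fermi gas in Bogoliubov-de Gennes mean-field theory. The order parameter is restricted neither to stripes nor to wave vectors of a single length. This boundary is usually identified with a continuous transition at the chemical potential difference $\dm_2$ where the normal gas becomes linearly unstable. We prove that this identification fails at zero and low temperature. Optimized over periodic order parameters of small amplitude $A$, the thermodynamic potential contains an attractive term of order $A^{5/2}$, which we bound from both sides. The attraction is realized by four plane waves that form a vortex-antivortex lattice. As a result, pairing survives strictly beyond $\dm_2$, the pairing amplitude jumps at the transition, and the Larkin-Ovchinnikov stripe solution that vanishes at $\dm_2$ is not the ground state near that point. The predicted infinite cascade of continuous transitions at low temperature is also cut off. The proof covers every coupling at which $\dm_2$ exists and is uniform in the weak-coupling limit. It does not determine the size of the shift.
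\end{abstract}

\maketitle

\section{Introduction}

A mismatch between the Fermi surfaces of two spin species frustrates Bardeen-Cooper-Schrieffer (BCS) pairing. Fulde and Ferrell (FF)~\cite{FF} and Larkin and Ovchinnikov (LO)~\cite{LO} showed that pairs of finite momentum can survive the mismatch. The resulting FFLO phase has since been sought in superconductors, dense quark matter and ultracold atoms~\cite{Casalbuoni,Radzihovsky}. Low dimensions favor it, and imbalanced atomic gases have been prepared in both one and two dimensions~\cite{Liao,Mitra}.

In three dimensions, mean-field theory gives a first-order transition from the normal state to an FFLO crystal~\cite{Bowers,CM3D}. In two dimensions (2D) the transition is regarded as continuous, unless Fermi-liquid corrections are added~\cite{Bulaevskii,Shimahara94,Burkhardt}. It is then located by the linearized gap equation, at a chemical potential difference $\dm_2$. For an atomic gas this boundary was studied in Refs.~\cite{Conduit,Sheehy}. Sheehy~\cite{Sheehy} obtained it in closed form and showed that the FF gap equation is nonanalytic there. Toniolo, Mulkerin, Liu and Hu~\cite{Toniolo} solved the Bogoliubov-de Gennes (BdG) equations numerically for stripes with arbitrary harmonics. They found a broad LO phase, ending in a second-order transition to the partially polarized normal gas (\NPP).

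Crystals with several wave vectors of equal length were examined at weak coupling by Shimahara~\cite{Shimahara98}, and by Mora and Combescot~\cite{MC,CM}, whose work is the closest to ours. The latter authors found that the number of plane waves diverges as the temperature goes to zero, while the transition remains continuous and stays on the line of linear instability. Studies of FFLO quantum criticality also start from a linear instability~\cite{Piazza,Pirolo}. On the rigorous side, Lemm and Roos~\cite{Lemm} recently proved a first-order transition for the translation-invariant imbalanced BCS functional, which does not contain FFLO states.

In this work we prove that the 2D mean-field transition at low temperature lies beyond the linear instability and is discontinuous. The new ingredient is a set of four nearly parallel wave vectors of slightly \emph{unequal} length. Their interaction has a sign that is fixed by their relative phases, and it outweighs the cost of leaving the optimal length.

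Section~\ref{sec:family} defines the order parameters. Section~\ref{sec:model} introduces the model, bounds its nonlinear part and derives a scaling limit. Section~\ref{sec:results} evaluates that limit and gives the consequences at zero and finite temperature. Section~\ref{sec:weak} offers a geometric picture and a check at weak coupling, and Sec.~\ref{sec:conclusions} concludes.

\section{\label{sec:family}The FFLO family beyond stripes}

We allow every bounded order parameter
\begin{equation}\label{eq:family}
\Delta(\vect{x})=\sum_{\vect{Q}}\Delta_{\vect{Q}}e^{i\vect{Q}\cdot\vect{x}}
\end{equation}
whose wave vectors lie on a 2D lattice, possibly shifted from the origin. The size and shape of the unit cell are arbitrary, and none of our bounds depends on them. We write
\begin{equation}
\|\Delta\|=\sup_{\vect{x}}|\Delta(\vect{x})|,\qquad \ms=\sum_{\vect{Q}}|\Delta_{\vect{Q}}|^2,
\end{equation}
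and call $\|\Delta\|$ the amplitude. The family contains the FF wave, the stripes $\sum_Q\Delta_Q\cos(Qx)$ called \LOg{} in Ref.~\cite{Toniolo}, and the square and hexagonal crystals.

Our trial state is
\begin{equation}\label{eq:trial}
\Delta_{\text{R}}(\vect{x})=2D\left[e^{iQ_ax}\cos(qy)+ie^{iQ_bx}\sin(qy)\right].
\end{equation}
Its wave vectors $(Q_a,\pm q)$ and $(Q_b,\pm q)$ form a rectangle of area $S=2q(Q_b-Q_a)$. Three Fourier coefficients equal $D$ and the fourth equals $-D$. Since
\begin{equation}
|\Delta_{\text{R}}|^2=4D^2\left\{1-\sin[(Q_b-Q_a)x]\sin(2qy)\right\},
\end{equation}
we have $\ms=4D^2=\|\Delta_{\text{R}}\|^2/2$. The state is an FF wave carrying a lattice of vortices and antivortices.

\section{\label{sec:model}Model}

We use the single-channel model of Ref.~\cite{Toniolo}, with $\hbar=2m=k_B=1$. The dispersions are $\xi_\sigma(\vect{p})=p^2-\mu_\sigma$, where $\mu_{\up,\dn}=\mu\pm\dm$. The contact coupling $g$ is related to the binding energy $\eB$ by
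\begin{equation}
-\frac1g=\int\frac{d^2p}{(2\pi)^2}\frac{1}{2p^2+\eB},
\end{equation}
with a cutoff that is sent to infinity. We work in the partially polarized regime $0<\dm<\mu$ and define $k_\sigma=\sqrt{\mu_\sigma}$ and
\begin{equation}
Q_0=k_\up-k_\dn,\quad K=k_\up+k_\dn,\quad \kappa=k_\dn/k_\up .
\end{equation}

Throughout, we fix an arbitrary $\kappa_0\in(0,1)$ and assume $\kappa\geq\kappa_0$. Weak coupling corresponds to $\kappa\to1$. The letters $c$ and $C$ denote positive constants that may change from line to line and, unless stated otherwise, depend only on $\kappa_0$. Both $k_\up Q_0$ and $k_\dn Q_0$ are comparable to $\dm=Q_0K/2$.

\subsection{BdG thermodynamic potential}

The BdG operator is $\mathcal{H}=\mathcal{H}_0+\hat\Delta$, with
\begin{equation}
\mathcal{H}_0=\begin{bmatrix}\xi_\up&0\\0&-\xi_\dn\end{bmatrix},\qquad
\hat\Delta=-\begin{bmatrix}0&\Delta\\ \Delta^*&0\end{bmatrix}.
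\end{equation}
Relative to the normal gas, the thermodynamic potential per unit area is
\begin{equation}
\delta\Omega=-\frac{\ms}{g}-T\tr\left[\ln\cosh\frac{\mathcal{H}}{2T}-\ln\cosh\frac{\mathcal{H}_0}{2T}\right],
\end{equation}
where $\tr$ is the trace per unit area. Its stationary points are the self-consistent BdG solutions, and its infimum is the equilibrium value. One trial function with $\delta\Omega<0$ therefore excludes the normal phase.

Let $G_\up=(z-\xi_\up)^{-1}$, $G_\dn=(z+\xi_\dn)^{-1}$ and $M(z)=G_\up\Delta G_\dn\Delta^*$. The product formula for $\cosh$ turns the trace term into $-2T\sum_{n\geq0}\re\tr\ln[1-M(i\omega_n)]$, with $\omega_n=(2n+1)\pi T$. Separating the term linear in $M$ gives the exact decomposition
\begin{align}
\delta\Omega&=\sum_{\vect{Q}}\alpha(Q)|\Delta_{\vect{Q}}|^2+\Onl,\label{eq:split}\\
\Onl&=2T\sum_{n\geq0}\re L(i\omega_n),\label{eq:Onl}
\end{align}
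where
\begin{equation}
L(z)=\tr\ell[M(z)],\qquad \ell(m)=-\ln(1-m)-m .
\end{equation}
The nonlinear part $\Onl$ is ultraviolet finite and independent of $\eB$. Until Sec.~\ref{sec:finiteT} we set $T=0$, so that $2T\sum_n$ becomes $\pi^{-1}\int_0^\infty d\omega$.

\subsection{Linear instability}

The coefficient $\alpha(Q)$ is the inverse static pair propagator,
\begin{equation}
\alpha(Q)=-\frac1g-\int\frac{d^2p}{(2\pi)^2}\frac{1-\Theta(-\xi_\up)-\Theta(-\xi_\dn)}{\xi_\up+\xi_\dn},
\end{equation}
with $\xi_\up$ taken at $\vect{p}+\vect{Q}$ and $\xi_\dn$ at $\vect{p}$. This integral is elementary and known~\cite{Sheehy,Pirolo}:
\begin{equation}\label{eq:alpha}
8\pi\alpha(Q)=\begin{cases}
\ln\dfrac{Q^2}{2\eB},&Q\geq Q_0,\\[3mm]
\ln\dfrac{(\dm+R_Q)^2}{2\eB(\mu-Q^2/4)},&Q\leq Q_0,
\end{cases}
\end{equation}
where $2R_Q=[(Q_0^2-Q^2)(K^2-Q^2)]^{1/2}$.

For $Q\leq Q_0$ we have $2\dm R_Q\geq Q_0^2(Q_0^2-Q^2)/2$. Together with $4\mu=K^2+Q_0^2$, this gives $(\dm+R_Q)^2\geq Q_0^2(\mu-Q^2/4)$. The minimum of $\alpha$ is therefore
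\begin{equation}
\alpha_0=\alpha(Q_0)=\frac{1}{8\pi}\ln\frac{Q_0^2}{2\eB}.
\end{equation}
It increases with $\dm$, and for $\eB<\mu$ it changes sign at
\begin{equation}\label{eq:dm2}
\dm_2=\sqrt{2\mu\eB-\eB^2}.
\end{equation}
For $\eB\geq\mu$ it is negative throughout $\dm<\mu$. Note that $\alpha$ rises only linearly outside the circle $Q=Q_0$.

\subsection{\label{sec:bounds}Bounds on the nonlinear part}

We first estimate the phase space for pairing. Let $\mathcal{A}$ be the area of the set of $\vect{p}$ with $|\xi_\up(\vect{p}+\vect{Q})|\leq E_\up$ and $|\xi_\dn(\vect{p})|\leq E_\dn$. If $E_<$ and $E_>$ are the smaller and larger of the two energies, then for every $\vect{Q}$
\begin{equation}\label{eq:area}
\mathcal{A}\leq CE_<\sqrt{E_>/\dm}.
\end{equation}
To prove this, take $E_\dn\leq E_\up$. The other case is identical, with polar coordinates for $\vect{p}+\vect{Q}$. The shell $|\xi_\dn|\leq E_\dn$ has area at most $2\pi E_\dn$, which settles the case $E_\up\geq c\,\dm$. For smaller $E_\up$, the moduli $p$ and $|\vect{p}+\vect{Q}|$ lie within $\min(Q_0,k_\dn)/4$ of $k_\dn$ and $k_\up$. The set is then empty unless $Q\geq Q_0/2$, in which case $2pQ\geq c\,\dm$. At fixed $p$ we have $\xi_\up=\text{const}+2pQ\cos\vartheta$. Hence $\cos\vartheta$ is confined to an interval of length $CE_\up/\dm$, and $\vartheta$ to a set of measure $C\sqrt{E_\up/\dm}$. This proves Eq.~\eqref{eq:area}.

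Next use $|i\omega\pm\xi|^{-1}\leq\int_\omega^\infty\Theta(E-|\xi|)\,dE/E^2$ for both propagators. At $z=i\omega$, Eq.~\eqref{eq:area} gives
\begin{align}
J(\vect{Q},z)&\equiv\int\frac{d^2p}{(2\pi)^2}|G_\up(\vect{p}+\vect{Q})G_\dn(\vect{p})|\nonumber\\
&\leq\frac{C}{\sqrt{\dm}}\int_\omega^\infty\frac{\ln(E/\omega)}{E^{3/2}}dE=\frac{4C}{\sqrt{\dm\,\omega}}.\label{eq:J}
\end{align}
If only momenta with $\max_\sigma|\xi_\sigma|>E_*\geq\omega$ are kept, the lower limit of the last integral becomes $E_*$. We call this the tail estimate.

By Bloch's theorem, $M(z)$ decomposes into trace-class operators labeled by quasimomentum. Let $\sum_m$ denote the sum over their eigenvalues, followed by the Brillouin-zone integral with measure $d^2k/(2\pi)^2$. Then $L=\sum_m\ell(m)$. For $\im z>0$ and $0\leq\lambda\leq1$, we set $\rho=\|\Delta\|/\im z$ and have
\begin{gather}
|m|\leq\rho^2,\qquad |1-\lambda m|\geq(1+\rho)^{-1},\label{eq:eig}\\
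\sum_m|m|\leq\sum_{\vect{Q}}|\Delta_{\vect{Q}}|^2J(\vect{Q},z).\label{eq:weyl}
\end{gather}
The first bound follows from $\|G_\sigma\|\leq1/\im z$. For the second, $(1-\lambda M)^{-1}$ is the upper left block of
\[
1+\sqrt\lambda\,(z-\mathcal{H}_0-\sqrt\lambda\,\hat\Delta)^{-1}\hat\Delta,
\]
whose norm is at most $1+\rho$ by self-adjointness. For the third, $M$ has the same nonzero eigenvalues as the product of $G_\up^{1/2}\Delta G_\dn^{1/2}$ and $G_\dn^{1/2}\Delta^*G_\up^{1/2}$. Weyl's inequality~\cite{Simon} bounds $\sum|m|$ by the product of their Hilbert-Schmidt norms. These two norms are equal, which gives Eq.~\eqref{eq:weyl}.

Equation~\eqref{eq:eig} implies
\begin{align}
|\ell(m)|&\leq C|m|\ln(1+\rho^2),\label{eq:l1}\\
|\ell(m)-m^2/2|&\leq|m|\rho^4(1+\rho).\label{eq:l2}
\end{align}
Indeed, if $|m|\leq1/2$, then $|\ell|\leq|m|^2\leq|m|\min(\rho^2,1/2)$. Otherwise $\rho^2>1/2$ and $|\ell|\leq2|m|+\pi+\ln(1+\rho)$. Both cases give Eq.~\eqref{eq:l1}. Equation~\eqref{eq:l2} follows from $\ell-m^2/2=\int_0^1\lambda^2m^3(1-\lambda m)^{-1}d\lambda$.

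Combining Eqs.~\eqref{eq:J}, \eqref{eq:weyl} and \eqref{eq:l1}, we find
\begin{equation}\label{eq:Lbound}
|L(i\omega)|\leq\frac{C\ms}{\sqrt{\dm\,\omega}}\ln\left(1+\frac{\|\Delta\|^2}{\omega^2}\right).
\end{equation}
Integration over $\omega$ gives, for every order parameter,
\begin{equation}\label{eq:lower}
|\Onl|\leq C\ms\sqrt{\|\Delta\|/\dm}.
\end{equation}

\subsection{\label{sec:scaling}Scaling limit with the four-wave ansatz}

At $Q=Q_0$ the two displaced Fermi circles touch. We zoom in on the point of contact, using the anisotropic scaling familiar from hot-spot theories~\cite{Piazza}. Fix $\kappa_*\in[\kappa_0,1]$ and set
\begin{equation}\label{eq:w}
w_a=\kappa_*/2,\qquad w_b=2/\kappa_* .
\end{equation}
For a small angle $\theta$, we choose in Eq.~\eqref{eq:trial}
\begin{align}
\vect{Q}_j&=Q_0\left(1+\tfrac12\theta^2(u_j-s),\ \theta v_j\right),\label{eq:Qj}\\
D&=\varphi\sqrt{k_\up k_\dn}\,Q_0\theta^2 ,
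\end{align}
where $u_j\in\{w_a-1,w_b-1\}$ and $v_j=\pm1$. The scaled amplitude $\varphi\in(0,1]$ and the shift $s$, with $|s|<\kappa_*/2$, are held fixed. All four waves lie just outside the circle $Q=Q_0$, so that
\begin{equation}\label{eq:cost}
\alpha(Q_j)=\alpha_0+O(\theta^2).
\end{equation}
We now let $\theta\to0$ and $\kappa\to\kappa_*$ jointly. In limiting formulas we write $\kappa$ for $\kappa_*$.

The trace $\tr M^n$ is a finite sum of loops. We parametrize the first minority momentum of a loop as
\begin{equation}
\vect{p}=\left(k_\dn+\tfrac12Q_0\theta^2X\right)(\cos\theta Y,\sin\theta Y).
\end{equation}
The other minority momenta have the form $\vect{p}+Q_0(\theta^2U/2,\theta V)$, and the majority momenta the form $\vect{p}+Q_0(1+\theta^2(U-s)/2,\theta V)$. Here the ``site'' $(U,V)$ is an alternating partial sum of the $(u_j,v_j)$. Expansion gives $\xi_\sigma=k_\sigma Q_0\theta^2[e_\sigma+O(\theta^2)]$, with
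\begin{align}
e_\up&=X+U-s+V^2-\kappa(Y-V)^2,\label{eq:eup}\\
e_\dn&=X+U+2YV+(\kappa^{-1}-1)V^2.\label{eq:edn}
\end{align}
The errors are uniform in $\kappa$ and on bounded sets of $(X,Y)$. The measure is $d^2p/(2\pi)^2=k_\dn Q_0\theta^3[1+O(\theta^2)]\,dXdY/8\pi^2$.

With $E_0=k_\dn Q_0/(1+\kappa)$, we define
\begin{equation}
\Lambda_\theta(\zeta)=\frac{8\pi^2}{k_\dn Q_0\theta^3}L(E_0\theta^2\zeta),\qquad\im\zeta>0 .
\end{equation}
For $n\geq2$, the contribution of $\tr M^n/n$ to $\Lambda_\theta$ tends to
\begin{equation}\label{eq:loop}
\frac{\varphi^{2n}}{n}\sum_{\text{loops}}\pm\int dXdY\prod_{\up}\frac{1}{\zeta_\up-e_\up}\prod_{\dn}\frac{1}{\zeta_\dn+e_\dn}.
\end{equation}
Each product runs over $n$ sites, $\zeta_\up=\kappa\zeta/(1+\kappa)$ and $\zeta_\dn=\zeta/(1+\kappa)$. The sign is that of the product of the Fourier coefficients.

The integrand converges locally uniformly, so we only need to exclude contributions from large $(X,Y)$. Bound all propagators by $1/\im z$, except for the adjacent pair at $\vect{p}$ and $\vect{p}+\vect{Q}_j$. Let $N\geq2$. By the tail estimate, the region where an energy of this pair exceeds $NE_0\theta^2$ contributes $O(N^{-1/2}\ln N)$ to $\Lambda_\theta$, uniformly in $\theta$. In the remaining region $|X|\leq2N$. If $\vartheta_j$ is the angle between $\vect{p}$ and $\vect{Q}_j$, the identity
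\[
\xi_\up=(p+Q_j)^2-k_\up^2-2pQ_j(1-\cos\vartheta_j)
\]
then gives $\vartheta_j^2\leq CN\theta^2$, and so $|Y|\leq C\sqrt N$. Letting $N\to\infty$ proves Eq.~\eqref{eq:loop}. We have used here that, for $\zeta$ in a compact subset of the upper half-plane, $|z\pm\xi|$ is at least a constant times $\max(E_0\theta^2,|\xi|)$.

The same observation, with Eqs.~\eqref{eq:weyl} and \eqref{eq:l1}, shows that the analytic functions $\Lambda_\theta$ are locally bounded, uniformly in $\theta$. For large $\im\zeta$ we have $\rho<1/2$, so the loop series is dominated by a geometric series and converges term by term. By Vitali's theorem, $\Lambda_\theta$ converges locally uniformly in the \emph{whole} upper half-plane.

Let $\Lambda(\zeta)$ be the limit at $s=0$, and $\varphi^4\Lambda_4(\zeta)$ its $n=2$ term. Shifting $X$ by $s/(1+\kappa)$ in Eq.~\eqref{eq:loop} shows that a nonzero $s$ only replaces $\zeta$ by $\zeta+s$. By analytic continuation, the limit at general $s$ is $\Lambda(\zeta+s)$. The estimates of Sec.~\ref{sec:bounds} are uniform in the wave vectors, so they pass to the limit:
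\begin{align}
|\Lambda(s+i\omega)|&\leq C\varphi^2\omega^{-1/2}\ln(1+C/\omega^2),\label{eq:dom}\\
|(\Lambda-\varphi^4\Lambda_4)(s+i\omega)|&\leq C\varphi^6\omega^{-9/2}(1+\omega^{-1}).\label{eq:rem}
\end{align}
The integrable bound~\eqref{eq:dom} also holds for $\Lambda_\theta(i\omega)$. Dominated convergence now gives
\begin{equation}\label{eq:limit}
\frac{\Onl[\Delta_{\text{R}}]}{\ms}=\theta\left[\frac{\mathcal{N}(\varphi,s)}{4\varphi^2}+o(1)\right],
\end{equation}
where
\begin{equation}\label{eq:N}
\mathcal{N}(\varphi,s)=\frac{\kappa}{8\pi^3(1+\kappa)}\int_0^\infty\re\Lambda(s+i\omega)\,d\omega .
\end{equation}
The nonlinear term is of order $\theta$, while the cost~\eqref{eq:cost} is of order $\theta^2$. It is therefore enough to find one pair $(\varphi,s)$ with $\mathcal{N}<0$.

\section{\label{sec:results}Results}

We first evaluate the fourth-order part of $\mathcal{N}$ and control the higher orders. We then turn to the phase diagram.

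\subsection{\label{sec:quartic}Fourth-order term}

A loop in $\Lambda_4$ has majority sites $i=1,3$ and minority sites $j=2,4$. Each difference $\vect{q}_{ij}=(U_i-U_j,V_i-V_j)$ is a corner $(u,v)$ of the rectangle, and
\begin{equation}\label{eq:closure}
\vect{q}_{12}+\vect{q}_{34}=\vect{q}_{32}+\vect{q}_{14}.
\end{equation}
We combine the two propagators of each spin with Feynman weights $(1\pm t_\sigma)/2$, where $t_\sigma\in[-1,1]$, and denote weighted means by a bar. The $X$ integral is
\begin{equation}
\int\frac{dX}{(\zeta_\up-\bar e_\up)^2(\zeta_\dn+\bar e_\dn)^2}=\frac{-4\pi i}{(\zeta-\bar e_\up+\bar e_\dn)^3}.
\end{equation}
Completing the square in Eqs.~\eqref{eq:eup} and \eqref{eq:edn}, at $s=0$, gives $\bar e_\up-\bar e_\dn=W-\kappa(Y-Y_0)^2$. Here $Y_0$ is real and
\begin{align}
W=\bar u+\bar v^2&+\tfrac14(1-\kappa)(1-t_\up^2)(V_1-V_3)^2\nonumber\\
&-\tfrac14(\kappa^{-1}-1)(1-t_\dn^2)(V_2-V_4)^2,\label{eq:W}
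\end{align}
where $(\bar u,\bar v)$ is the weighted mean of the $\vect{q}_{ij}$. The $Y$ integral is
\[
\int\frac{dY}{(\zeta-W+\kappa Y^2)^3}=\frac{3\pi}{8\sqrt\kappa}(\zeta-W)^{-5/2}.
\]
For $\Psi(\zeta)=\int_0^\infty\Lambda_4(\zeta+i\omega)\,d\omega$ we thus obtain
\begin{equation}\label{eq:Psi}
\Psi(\zeta)=-\frac{\pi^2}{2\sqrt\kappa}\sum_{\text{loops}}\pm\int\frac{dt_\up dt_\dn}{4}(\zeta-W)^{-3/2},
\end{equation}
with the principal branch. We need the real part at $\zeta=s+i0$. For a rectangle, Eq.~\eqref{eq:closure} has two kinds of solution.

\emph{Loops with at most two distinct waves.} Two sites of equal spin coincide, so $W$ is a real polynomial of degree at most two in a single parameter $t$. Its values at $t=\pm1$ belong to $\{w_a,w_b\}$. If $P=\zeta-W=c_0+c_1t+c_2t^2$ is not constant, then
\begin{equation}\label{eq:anti}
\int P^{-3/2}dt=\frac{2(2c_2t+c_1)}{(4c_0c_2-c_1^2)\sqrt P}.
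\end{equation}
Whether or not $P$ is constant, the loop is therefore a combination of $(\zeta-w_a)^{-1/2}$ and $(\zeta-w_b)^{-1/2}$ whose coefficients are real rational functions of $\zeta$. Since $s<w_a$, it is purely imaginary at $\zeta=s+i0$, apart from finitely many poles. Away from these poles such loops do not contribute.

\emph{Loops with all four waves.} The two sides of Eq.~\eqref{eq:closure} are the two diagonals of the rectangle. There are eight such loops, and all carry a minus sign. Four have $|V_1-V_3|=2$ and $V_2=V_4$, and the other four have $V_1=V_3$ and $|V_2-V_4|=2$. Equation~\eqref{eq:W} reduces to
\begin{equation}
W=w-\beta(1-t^2),
\end{equation}
with $\beta=\kappa$ for the first group and $\beta=1/\kappa$ for the second. The remaining Feynman parameter sweeps $w$ uniformly over $[w_a,w_b]$. By Eq.~\eqref{eq:anti}, the contribution to $\Psi$ is
\begin{equation}
\frac{2\pi^2}{\sqrt\kappa\,(w_b-w_a)}\sum_{\beta}\int_{w_a}^{w_b}\frac{dw}{(\zeta-w+\beta)\sqrt{\zeta-w}}.
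\end{equation}
At $\zeta=s+i0$ the square root equals $i\sqrt{w-s}$, so the principal value is imaginary. The real part comes from the pole at $w=s+\beta$, which lies inside $(w_a,w_b)$ by Eq.~\eqref{eq:w}. Each integral has real part $-\pi/\sqrt\beta$.

There is thus an open interval $I\subset(-\kappa/2,\kappa/2)$ on which
\begin{equation}\label{eq:RePsi}
\re\Psi(s+i0)=-\frac{2\pi^3(1+\kappa)}{\kappa(w_b-w_a)},
\end{equation}
and this boundary value is approached locally uniformly. In physical units, the fourth-order energy in the scaling limit is
\begin{equation}\label{eq:O4}
\Omega_4=-\frac{D^4}{4k_\up k_\dn S}.
\end{equation}

\subsection{Higher orders}

Equation~\eqref{eq:O4} is not sufficient by itself, because the expansion in $\Delta$ can be singular at $T=0$~\cite{Sheehy,MC}. Correspondingly, the bound~\eqref{eq:rem} is not integrable at small $\omega$. We remove this difficulty by averaging over $s$, that is, over a family of trial states. The argument is the standard one for boundary values of analytic functions~\cite{Hormander}.

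Take a smooth function $\chi\geq0$ with unit integral and compact support in $I$, and let
\begin{equation}
F(\omega)=\int ds\,\chi(s)\,(\Lambda-\varphi^4\Lambda_4)(s+i\omega).
\end{equation}
On an analytic function $\partial_\omega=i\partial_s$, so each derivative of $F$ can be moved onto $\chi$ by partial integration. Equation~\eqref{eq:rem} then gives
\begin{equation}
|F^{(n)}(\omega)|\leq C_\chi\varphi^6\omega^{-11/2}
\end{equation}
for $\omega\leq1$ and $0\leq n\leq6$, with $C_\chi$ independent of $\varphi$.

Expand $F$ about $\omega=1$ to fifth order. The integral remainder is bounded by $C_\chi\varphi^6$ times
\[
\int_\omega^1(\omega'-\omega)^5\,\omega'^{-11/2}d\omega'\leq2 .
\]
Hence $F=O(\varphi^6)$ uniformly on $(0,1]$. For $\omega\geq1$, Eq.~\eqref{eq:rem} is integrable as it stands. We conclude that $\int_0^\infty|F|\,d\omega=O(\varphi^6)$.

By Eq.~\eqref{eq:dom}, we may cut off the integral~\eqref{eq:N} at small $\omega$, average it with $\chi$, and then remove the cutoff. Using Eq.~\eqref{eq:RePsi}, we obtain
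\begin{equation}\label{eq:average}
\int ds\,\chi(s)\,\mathcal{N}(\varphi,s)=-\frac{\varphi^4}{4(w_b-w_a)}+O(\varphi^6).
\end{equation}
The right side is negative for a sufficiently small fixed $\varphi$. Therefore $\mathcal{N}(\varphi,s)<0$ for some $s\in I$.

\subsection{Zero-temperature phase diagram}

We can now state the main result. Define
\begin{equation}
\mathcal{E}(A)=\inf_{0<\|\Delta\|\leq A}\frac{\delta\Omega[\Delta]}{\ms},
\end{equation}
where the infimum runs over the family~\eqref{eq:family}.

\medskip\noindent\textbf{Theorem.} \emph{There are positive constants $a_0$, $c$ and $C$, depending only on $\kappa_0$, such that for all $\eB>0$, $\kappa_0\leq\kappa<1$ and $0<A\leq a_0\dm$,}
\begin{equation}\label{eq:main}
\alpha_0-C\sqrt{\frac{A}{\dm}}\ \leq\ \mathcal{E}(A)\ \leq\ \alpha_0-c\sqrt{\frac{A}{\dm}}.
\end{equation}
\emph{The upper bound is satisfied by a state of the form~\eqref{eq:trial} with amplitude $A$.}

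\medskip\noindent\emph{Proof.} The lower bound follows from Eqs.~\eqref{eq:split} and \eqref{eq:lower}. For the upper bound, choose $(\varphi,s)$ with $\mathcal{N}<0$ for each $\kappa_*$. Equations~\eqref{eq:cost} and \eqref{eq:limit} give $\delta\Omega/\ms\leq\alpha_0-c_*\theta$, with $c_*>0$, for all small $\theta$ and all $\kappa$ in a neighborhood of $\kappa_*$. Finitely many such neighborhoods cover $[\kappa_0,1]$, so the constants can be chosen uniformly. Finally, $\|\Delta_{\text{R}}\|=A$ makes $\theta$ comparable to $\sqrt{A/\dm}$. \hfill$\square$

\medskip
To apply the theorem, fix any $r\in(0,1)$ and let $\eB\leq r\mu$. At $\dm_2$ we have $\kappa=(\mu-\eB)/(\mu+\dm_2)\geq(1-r)/2$. The choice $\kappa_0=(1-r)/4$ thus covers a neighborhood of $\dm_2$ whose relative width depends only on $r$. Moreover,
\begin{equation}\label{eq:slope}
8\pi\frac{\partial\alpha_0}{\partial\ln\dm}=1+\frac{\mu}{k_\up k_\dn}
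\end{equation}
lies between $2$ and $C$. Four consequences follow.

\emph{(i) Pairing survives beyond the linear instability.} Take $A=a_0\dm$. By Eqs.~\eqref{eq:main} and \eqref{eq:slope}, there is an $\eta>0$, depending only on $r$, such that the normal gas is not the ground state for
\begin{equation}\label{eq:window}
0<\dm\leq(1+\eta)\dm_2 .
\end{equation}
At weak coupling $\dm_2$ approaches the BCS gap $\Delta_0$, while $\eta$ stays fixed. The standard 2D critical field $\dm=\Delta_0$ is therefore exceeded by a finite fraction.

\emph{(ii) The onset of pairing is discontinuous.} For $\dm>\dm_2$, Eq.~\eqref{eq:lower} shows that every paired state with $\delta\Omega\leq0$ has $\|\Delta\|\geq\dm\,(\alpha_0/C)^2$. The normal gas can be the ground state only outside the range~\eqref{eq:window}, where $\alpha_0$ is bounded away from zero. Since $\kappa_0$ is arbitrary, the amplitude jumps at every boundary between \NPP{} and a paired phase. Just above $\dm_2$, the threshold amplitude $A_c$ needed to lower the energy obeys
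\begin{equation}
c\,\frac{(\dm-\dm_2)^2}{\dm_2}\leq A_c\leq C\,\frac{(\dm-\dm_2)^2}{\dm_2}.
\end{equation}

\emph{(iii) The continuous branches are not the ground state near $\dm_2$.} At and slightly below $\dm_2$, the state~\eqref{eq:trial} with $A=a_0\dm$ has $\delta\Omega\leq-c\,\dm_2^2$. Any branch whose $\delta\Omega$ tends to zero at $\dm_2$ has higher energy throughout an interval below $\dm_2$. This applies to the FF branch~\cite{Sheehy} and to the \LOg{} branch of Ref.~\cite{Toniolo}.

\emph{(iv) Inhomogeneous pairing extends to stronger coupling.} For $\dm<\mu$, the best uniform state is either the BCS state, with $\Omega=-(\mu+\eB/2)^2/4\pi$, or the normal gas, with $\Omega=-(\mu^2+\dm^2)/4\pi$~\cite{He}. No uniform order parameter is therefore a minimizer for
\begin{equation}
\sqrt{\mu\eB+\eB^2/4}\leq\dm\leq(1+\eta)\dm_2 .
\end{equation}
With $\eta=0$ this window would close at $\eB=4\mu/5$. Taking $r>4/5$, we see that it remains open beyond that coupling.

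\subsection{\label{sec:finiteT}Finite temperature}

Three observations extend Eq.~\eqref{eq:main} to $T\leq\tau A$, where $\tau>0$ is a small constant.

First, the right side of Eq.~\eqref{eq:Lbound} decreases with $\omega$, so its Matsubara sum is at most twice the corresponding integral. Equation~\eqref{eq:lower} thus holds at every temperature.

Second, the Matsubara sum for $\alpha(Q)$ is a midpoint rule for its $T=0$ integral. The integrand is bounded by $J$, and its derivative by $2J/\omega$. We use the first bound on $[0,2\pi T]$ and the second on the other intervals. By Eq.~\eqref{eq:J}, temperature changes $\alpha(Q)$ by at most $C\sqrt{T/\dm}$, uniformly in $Q$.

Third, for the state~\eqref{eq:trial} the sum~\eqref{eq:Onl} is a Riemann sum in the scaled frequency, with mesh $2\pi T/(E_0\theta^2)\leq C\tau$. Its integrand converges locally uniformly and has the decreasing integrable majorant~\eqref{eq:dom}. Equation~\eqref{eq:limit} therefore remains true when $\tau\to0$ is included in the joint limit. The proof of the theorem then goes through with adjusted constants.

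Now take $A=a_0\dm$, and reduce $\eta$ if necessary. There is a temperature $T_*=c\,\dm_2$, with $c$ depending only on $r$, below which two statements hold. The state~\eqref{eq:trial} has $\delta\Omega<0$ for $|\dm/\dm_2-1|\leq\eta$, and the line of linear instability lies within $|\dm/\dm_2-1|\leq\eta/2$. The shift of the boundary and the jump of the amplitude thus persist for $T<T_*$.

The cascade of Refs.~\cite{MC,CM} takes place on the line of linear instability and accumulates at $T=0$. All but finitely many of its steps are therefore preempted.

\section{\label{sec:weak}Weak-coupling picture of the attraction}

This section is not needed for the proof. It explains the form of Eq.~\eqref{eq:O4} and checks it against earlier work. Related closed forms for particle-hole loops in 2D are discussed in Ref.~\cite{Neumayr}.

With a linearized dispersion, a quasiparticle moving along $\hat{\vect{n}}$ sees the wave $\vect{Q}$ with detuning $\dm-\hat{\vect{n}}\cdot\vect{k}$, where $\vect{k}=k_F\vect{Q}$. The radial and frequency integrals of Sec.~\ref{sec:quartic} give $\nabla_{\vect{k}}^2\ln|\dm-\hat{\vect{n}}\cdot\vect{k}|$, averaged over the parallelogram $\Pi$ formed by the four vectors $\vect{k}_j$. After the average over $\hat{\vect{n}}$,
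\begin{equation}
\Omega_4=\frac{1}{32\pi}\sum\Delta_1\Delta_2^*\Delta_3\Delta_4^*\,\frac{1}{|\Pi|}\int_\Pi\nabla^2f\,d^2k ,
\end{equation}
where the sum is over $\vect{k}_1+\vect{k}_3=\vect{k}_2+\vect{k}_4$ and $f(k)=\re\ln(\dm+\sqrt{\dm^2-k^2})$.

The integral is the outward flux of $\nabla f$, with
\begin{equation}
f'(k)=\frac1k-\frac{\dm\,\Theta(\dm-k)}{k\sqrt{\dm^2-k^2}}.
\end{equation}
Suppose that all corners lie outside the disk $k<\dm$. The first term gives $2\pi$ if $\Pi$ contains the origin. The second gives $\pm\pi$ for each side that cuts the disk, with the plus sign when the outward normal faces the origin. The vertex is thus an integer multiple of $\pi$ divided by an area.

Our rectangle excludes the origin and has one cutting side, so its flux is $\pi$. The eight orderings of the waves give $-D^4/(4k_F^2S)$, in agreement with Eq.~\eqref{eq:O4}.

Consider instead a rectangle whose corners approach the circle, with angle $\gamma$ between its diagonals. Its flux is $2\pi-4\pi$ and its area is $2\dm^2\sin\gamma$. In the normalization of Refs.~\cite{MC,CM}, the vertex is one quarter of the flux per area, or $-\pi/(4\dm^2\sin\gamma)$. This is the $T\to0$ limit of the coefficient $\tilde J$ found there. Wave vectors of equal length can form only such large rectangles, and stripes give only degenerate ones. Unequal lengths allow a nonzero flux through an area of order $\theta^3$, which is the source of the attraction.

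\section{\label{sec:conclusions}Conclusions}

We have shown that, in the mean-field theory of the 2D imbalanced Fermi gas at low temperature, the line of linear instability is only the limit of metastability of the normal state. Pairing survives beyond this line and disappears with a jump in its amplitude. The cause is an attractive term whose exponent, $5/2$, is fixed by the two-sided bound~\eqref{eq:main}. This enlarges the FFLO region of Refs.~\cite{Sheehy,Toniolo,MC,CM} and changes the character of its upper boundary.

Several questions remain open. The state~\eqref{eq:trial} is variational and need not be the equilibrium crystal. We have not evaluated $\eta$ or $T_*$, and they may be small. As an uncontrolled estimate, truncating at fourth order with $\kappa=1$ and optimizing $\theta$ gives $\eta\approx0.1\varphi^4$ for this state, of order $10^{-4}$ at $\varphi=0.2$.

The jump that we prove concerns $\|\Delta\|$. If the number of plane waves is bounded, $\ms=-8\pi\,\partial\Omega/\partial\ln\eB$ also jumps, and the transition is first order in the thermodynamic sense. Without such a bound, we have not excluded an onset through increasingly dilute regions of finite amplitude. Finally, we have not addressed the lower boundary with the BCS phase, or fluctuations beyond mean field. Our result suggests that theories of a 2D FFLO quantum critical point should be tested against order parameters of the form~\eqref{eq:trial}.

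\end{document}
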